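\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}

\title{Retroactive Coding Achieves the Feedback Capacity of\\ Two-User Linear Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\SF}{\mathsf{SF}}
\newcommand{\OF}{\mathsf{OF}}
\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\CSIT}{\mathsf{CSIT}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\maketitle

\begin{abstract}
Outdated feedback can enlarge the capacity region of a broadcast channel (BC), but the exact region has been found only for special channels, such as erasure channels and channels with highly symmetric fading. In this paper, we determine the feedback capacity region of every two-user linear BC over a finite field whose state is known to the receivers. The numbers of antennas and the joint law of the channel matrices are arbitrary. The model allows a common message, partial knowledge of the current state, Markov memory, and a uniformly distributed jamming signal heard by both receivers. Both delayed state feedback and output feedback are covered. In particular, we obtain the capacity region of the two-user layered packet erasure BC with feedback, for which only inner and outer bounds were available. The same scheme gives the capacity region of the two-user Gaussian MIMO BC with feedback, for every fading law, to within $3.1(N_1+N_2)$ bits, where $N_k$ is the number of antennas at receiver $k$.
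\end{abstract}

\section{Introduction}\label{Introduction}
A wireless transmitter seldom knows the conditions under which its next symbol will be received. Fading, packet loss and jamming change quickly, and whatever returns over the reverse link describes the past. On a memoryless point-to-point link such reports leave the capacity unchanged. On a broadcast channel (BC) they can enlarge it, since they tell the transmitter what each receiver has overheard. Two kinds of reports have been studied--

a) \textit{State feedback}, in which the transmitter learns past channel states. The capacity region of the two-user erasure BC was found by Georgiadis and Tassiulas \cite{GT}. It was extended to three users in \cite{Wang,GGT}, to independent parallel subchannels in \cite{WangHan}, to channels with memory in \cite{HSB}, and to a common message in \cite{VLW}. For multi-antenna fading channels, Maddah-Ali and Tse \cite{MAT} showed that delayed channel state information at the transmitter ($\CSIT$) increases the degrees of freedom ($\DoF$). Most subsequent results, such as \cite{VV,YKGY,GouJafar}, concern the $\DoF$ under a specific fading model. For two single-antenna receivers with i.i.d. Rayleigh fading, the capacity region is known to within a constant gap \cite{VMA}.

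b) \textit{Output feedback}, in which the transmitter also learns past received signals. Such feedback does not help if the BC is physically degraded \cite{ElGamal}, but it does help in the examples of Dueck \cite{Dueck} and of Ozarow and Leung \cite{OL}. General inner bounds appear in \cite{SW,VP}. They are known to be tight only in special cases.

The standard converse in both lines of work goes back to \cite{OL}. A genie hands the output of one receiver to the other, which makes the channel physically degraded and the feedback useless. Doing so in both directions gives two regions, and we call their intersection the \textit{enhancement bound}. The schemes that meet this bound depend heavily on the channel at hand. They sort packets by the set of receivers that heard them, or they count generic linear equations.

In this paper, we ask whether the enhancement bound is tight for \textit{every} two-user linear channel, whatever its statistics. To our knowledge, the question has been open even for the layered packet erasure BC, which Tse and Yates \cite{TseYates} introduced as a model of single-antenna fading. For that channel with feedback, Li, Tuninetti and Devroye \cite{LTD} gave inner and outer bounds that do not meet in general. For symmetric deterministic channels with delayed state, Kim, Chia and El Gamal \cite{KCE} showed that the scheme of \cite{MAT} is an instance of the inner bound of \cite{SW}, and that superposition can improve on time sharing. They did not obtain a general capacity theorem.

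Our starting point is the \textit{retroactive anti-jamming} approach of Amuru, Tandon, Buehrer and Clancy \cite{ATBC}, who studied the $\DoF$ of a randomly jammed multi-antenna BC and showed the value of coding across jamming states. In one of their schemes the transmitter sends the sum of the two users' symbols, reconstructs the interference caused at each receiver, and then multicasts both interference terms. (This form of the scheme of \cite{MAT} is also used in \cite{YKGY}.) In \cite{ATBC} it yields an inner bound for a transmitter that never learns who was jammed. What matters here is that it does not sort time slots by their state, so it makes sense for any state distribution.

We add three ingredients. First, each user's symbols are drawn from the law that is optimal for \textit{one} of the two enhanced channels. Second, the multicast signal is not given a phase of its own. It is added to the next block as a pad that fills the input space, and this removes all coupling between the two laws. Third, the two interference terms are replaced by one linear statistic on which the receivers agree even when they are jammed. The surrounding machinery (block Markov coding, hashing and backward decoding) is standard and is of the type used in \cite{SW,KCE}. Our contribution is the choice of signals and the proof that it is optimal.

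\emph{Summary of Main Results:}
\begin{enumerate}
\item For every two-user linear BC over a finite field, we give a single-letter characterization of the capacity region, under state feedback and under output feedback.
\item We evaluate it in closed form for the layered packet erasure BC, with any number of layers and any joint law.
\item We exhibit a linear channel on which linear codes do not achieve this region.
\item For the Gaussian MIMO BC with any fading law and any quality of current $\CSIT$, we approximate the capacity region to within a gap that depends only on the number of receive antennas. For single-antenna fading we also give an explicit approximation.
\end{enumerate}

Section~\ref{system_model} describes the model. The finite field results are stated in Section~\ref{Theorems}, and the scheme is given in Section~\ref{Schemes}. Section~\ref{Gaussian} treats Gaussian channels and Section~\ref{Conclusions} concludes. All converse proofs are in the Appendix.

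\section{System Model}\label{system_model}
The transmitter has $M$ antennas and receiver $k\in\{1,2\}$ has $N_k$ antennas. We write $N=N_1+N_2$, and $j$ always denotes the receiver other than $k$. Logarithms are to base $2$. At time $t$,
\begin{align}\label{channel}
Y_k(t)=H_k(t)X(t)+Z_k(t),\qquad k=1,2.
\end{align}
Stacking the two receivers, we write $Y=HX+Z$. We consider two models.
\begin{itemize}
\item \textit{Finite field model.} All entries lie in a finite field $\F$, and $Z_k(t)=G_k(t)J(t)$. The jamming vectors $J(t)$ are i.i.d. and uniform. Taking $G_k=0$ removes the jammer.
\item \textit{Gaussian model.} All entries are complex, and $Z_k(t)=G_k(t)J(t)+\nu_k(t)$. The entries of $J,\nu_1,\nu_2$ are i.i.d. $\mathcal{CN}(0,1)$. A code of length $n$ must satisfy $\frac1n\sum_t\E\|X(t)\|^2\le P$. We assume $\E\log(1+\|H\|^2)<\infty$.
\end{itemize}
The state is $S(t)=(Q(t),H_1(t),H_2(t),G_1(t),G_2(t))$. The component $Q(t)$ is the part that the transmitter knows \textit{before} it sends $X(t)$. It takes finitely many values in the finite field model, and values in a standard Borel space in the Gaussian model.

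\paragraph{Assumptions:}
\begin{itemize}
\item The process $\{S(t)\}$ is stationary and ergodic. It is independent of the messages, of $J$ and of $\nu_1,\nu_2$.
\item For every $t$, $S^{t-1}\rightarrow Q(t)\rightarrow S(t)$ is a Markov chain.
\item Both receivers know the state sequence when they decode, as in \cite{MAT,ATBC,KCE}.
\end{itemize}
The second assumption holds for i.i.d. states with any joint law. There $Q$ may be constant (completely outdated $\CSIT$), a noisy estimate of $H$, or the list of currently jammed receivers. It also holds if the matrices form a Markov chain and $Q(t)$ is their previous value.

There are three independent uniform messages $W=(W_0,W_1,W_2)$ with rates $(R_0,R_1,R_2)$. Receiver $k$ must recover $(W_0,W_k)$ from $(Y_k^n,S^n)$. The encoder depends on the feedback configuration:
\begin{align}
\SF\ \text{(state feedback)}:\quad& X(t)=f_t\big(W,Q(t),S^{t-1}\big),\\
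\OF\ \text{(output feedback)}:\quad& X(t)=f_t\big(W,Q(t),S^{t-1},Y^{t-1}\big).
\end{align}
The capacity region is the closure of the set of rate triples achievable with vanishing average error probability.

Under $\SF$, the error probability of receiver $k$ depends on the noise only through the law of $Z_k$ given $S$. We therefore adopt the following convention, which does not change the capacity region:
\begin{equation}\label{convention}
\text{under $\SF$, the two receivers are jammed by independent copies of $J$.}
\end{equation}

An \textit{auxiliary input} is a pair $\A=(T,A)$, independent of $(J,\nu_1,\nu_2)$, such that $(T,A)\rightarrow Q\rightarrow S$ is a Markov chain. Here $A$ is an input vector and $T$ is a time-sharing variable. We define
\begin{align}
I_k(\A)=I(A;H_kA+Z_k\,|\,T,S),\qquad I_{12}(\A)=I(A;HA+Z\,|\,T,S).
\end{align}
Because of \eqref{convention}, $I_{12}$ depends on the feedback configuration when a jammer is present. In the finite field model, the single-user capacities are
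\begin{align}
C_k=\E\big[\mathrm{rank}\,[H_k\ \ G_k]-\mathrm{rank}\,G_k\big]\log|\F|,
\end{align}
and both are attained by the uniform input.

\subsection{Review of Known Results}
The following results are special cases of the finite field model with $R_0=0$. We do not use them in our proofs.
\begin{enumerate}
\item Suppose a packet reaches receiver $k$ with probability $p_k$, and reaches at least one receiver with probability $p_{12}$. The region under $\SF$ is given by $R_k/p_k+R_j/p_{12}\le\log|\F|$ for $k=1,2$ \cite{GT}.
\item Suppose $\F=\F_2$, $X=(X_0,X_1,X_2)$ and $Y_k=(X_0,X_k+J)$. Output feedback enlarges the region from $R_1+R_2\le1$ to the unit square \cite{Dueck}.
\end{enumerate}

\section{Main Results and Discussion}\label{Theorems}
This section concerns the finite field model.

\begin{Theo}\label{TheoremMain}
Under each of $\SF$ and $\OF$, the capacity region consists of the non-negative triples $(R_0,R_1,R_2)$ for which there are auxiliary inputs $\A_1,\A_2$ with
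\begin{align}
R_1&\le I_{12}(\A_1), & R_0+R_2&\le C_2-I_2(\A_1),\label{Main1}\\
R_2&\le I_{12}(\A_2), & R_0+R_1&\le C_1-I_1(\A_2).\label{Main2}
\end{align}
Each time-sharing variable may be taken to be binary and independent of $S$.
\end{Theo}

In the \textit{layered packet erasure BC}, there is no jammer, $Q$ is constant, and receiver $k$ observes the first $\Lambda_k(t)$ coordinates of $X(t)\in\F^M$. The pairs $(\Lambda_1(t),\Lambda_2(t))$ are i.i.d. over time with an arbitrary joint law. Let $p_k(\ell)=\Pr(\Lambda_k\ge\ell)$ and $p_{12}(\ell)=\Pr(\max(\Lambda_1,\Lambda_2)\ge\ell)$.

\begin{Theo}\label{TheoremLayered}
The feedback capacity region of the layered packet erasure BC consists of the non-negative triples that satisfy, for $k=1,2$ and all $\omega\ge1$,
\begin{align}\label{Layered}
\omega(R_0+R_k)+R_j\le\sum_{\ell=1}^{M}\max\{\omega\,p_k(\ell),\,p_{12}(\ell)\}\,\log|\F|.
\end{align}
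\end{Theo}

Call a code \textit{linear} if the messages are vectors over $\F$ and $X(t)$ is a linear function of them, with coefficients that may depend on $(Q(t),S^{t-1})$.

\begin{Theo}\label{TheoremLinear}
Let $\F=\F_3$, $M=2$ and $R_0=0$, with no jammer and with $Q$ constant. Let $(H_1,H_2)$ be i.i.d. and uniform over the four pairs of row vectors
\begin{align*}
([1\ \,0],[1\ \,0]),\quad([0\ \,1],[0\ \,1]),\quad([1\ \,1],[1\ \,1]),\quad([0\ \,0],[1\ \,{-1}]).
\end{align*}
Then $(R_1,R_2)=(\frac12,\log3-\frac12)$ is achievable, but it is not in the closure of the rates achievable by linear codes.
\end{Theo}

\begin{remark}{\em [Decoupling] The constraints \eqref{Main1} involve only $\A_1$, and they are the bound for the channel in which receiver $1$ is given $Y_2$. The constraints \eqref{Main2} involve only $\A_2$, and they correspond to the opposite enhancement. Theorem~\ref{TheoremMain} says that no compatibility condition between the two is needed. Thus the enhancement bound is tight on every channel in the model.}
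\end{remark}

\begin{remark}{\em [Feedback Requirements] The scheme uses past states and outputs only at the ends of long blocks. Under $\OF$, it uses the outputs of receiver $1$ alone. Without a jammer, the regions under $\SF$ and $\OF$ coincide.}
\end{remark}

\begin{remark}{\em [Non-linear Auxiliaries] Theorem~\ref{TheoremLinear} shows that the auxiliary inputs cannot be restricted to uniform laws on subspaces. Hence no scheme that only queues and linearly combines packets could prove Theorem~\ref{TheoremMain}. The example is built on Ruzsa's three-point configuration from the theory of sums and differences (see \cite{KatzTao}).}
\end{remark}

Table~\ref{Theorem_table} lists the results, including the Gaussian ones of Section~\ref{Gaussian}.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|c|}\hline
Model & Channel & Result (under $\SF$ and $\OF$) & Theorem\\ \hline
Finite field & arbitrary & exact, single-letter & \ref{TheoremMain}\\
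 & layered erasure & exact, closed form & \ref{TheoremLayered}\\ \hline
Gaussian & arbitrary MIMO & single-letter, within $3.1N$ bits & \ref{TheoremGauss}\\
 & single-antenna fading & closed form, within $14$ bits & \ref{TheoremScalar}\\ \hline
\end{tabular}
\caption{Channel models and the results obtained for them.}
\label{Theorem_table}
\end{table}

\section{Achievability Proofs}\label{Schemes}
Sections~\ref{Common} and \ref{BlockScheme} apply to both models. We specialize to finite fields in Section~\ref{FiniteField}.

\subsection{A Statistic Common to Both Receivers}\label{Common}
We first recall the scheme used in \cite{ATBC}, ignoring noise. The transmitter sends $A_1+A_2$, where $A_k$ is meant for receiver $k$, and later multicasts $(H_1A_2,H_2A_1)$. With this pair, receiver $1$ cancels its interference and also gains the other receiver's view of $A_1$. It therefore learns $HA_1$.

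The pair has a second property, on which we rely: \textit{each receiver can compute it from its own symbols and its own output}. Hence every bit that describes the pair is a check on both messages.

To extend this to jammed channels, let $L=[L_1\ \ L_2]$ be a matrix that depends on the state, where $L_k$ has $N_k$ columns. Suppose that
\begin{align}\label{input}
X=X_0+A_1+A_2,
\end{align}
where $X_0$ is a pad that both receivers will decode. Define
\begin{align}\label{Vhat}
\hat V_1=L_1(Y_1-H_1X_0)-LHA_1,\qquad \hat V_2=LHA_2-L_2(Y_2-H_2X_0).
\end{align}
Then $\hat V_k$ is a function of $(X_0,A_k,Y_k,S)$, and
\begin{align}\label{difference}
\hat V_1-\hat V_2=LZ,\qquad \hat V_1=L_1H_1A_2-L_2H_2A_1+L_1Z_1.
\end{align}
Given $X_0$ and a vector $V$, the receivers can form
\begin{align}\label{Dk}
D_1=L_1(Y_1-H_1X_0)-V,\qquad D_2=L_2(Y_2-H_2X_0)+V.
\end{align}
By \eqref{Vhat},
\begin{align}\label{Xi}
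D_k=LHA_k+\Xi_k,\qquad\text{where }\ \Xi_1=\hat V_1-V,\quad \Xi_2=V-\hat V_2.
\end{align}
So if $V$ is close to both $\hat V_1$ and $\hat V_2$, each receiver sees its own symbols through the joint channel $LH$, free of the other user's symbols.

\subsection{The Retroactive Scheme}\label{BlockScheme}
Transmission is in blocks of $n$ slots. At the end of a block, the transmitter computes a sequence $V=(V(1),\dots,V(n))$. It may use a \textit{dither}, that is, fresh public randomness that plays no other role in the block. Given the dither, $V$ lies in a countable set. We require two properties for $k=1,2$.
\begin{itemize}
\item[(P1)] The vectors $\Xi_k(t)$ are i.i.d., have a pmf or a density, and are independent of the states, the time-sharing variables and the codewords.
\item[(P2)] To each sequence $x$ is assigned a list $\mathcal L(x)$ of possible values of $V$, such that $\Pr(V\in\mathcal L(\hat V_k))\to1$. For every fixed $x$, the mean of $|\mathcal L(x)|$ over the dither is at most $2^{n\Delta}$, where $\Delta\ge0$.
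\end{itemize}

\begin{Lem}\label{LemmaCoding}
Let $X_0$, $\A_1=(T_1,A_1)$, $\A_2=(T_2,A_2)$ and $S$ be conditionally independent given $Q$, and let {\em(P1)} and {\em(P2)} hold. In the Gaussian model, assume also that $\E[X_0|Q]=\E[A_k|Q]=0$ and $\E\|X_0+A_1+A_2\|^2<P$. Then $(R_0,R_1,R_2)$ is in the capacity region if, for $k=1,2$,
\begin{align}
R_0+R_k&<I(X_0;H_kX_0+Z_k\,|\,S)-I_k(\A_j)-\Delta,\label{Cond1}\\
R_k&<I(A_k;LHA_k+\Xi_k\,|\,T_k,S).\label{Cond2}
\end{align}
A condition whose left side is zero may be omitted.
\end{Lem}

The proof occupies the rest of this subsection. We use public randomness and remove it at the end. Fix a number of blocks $B$ and a number $\rho>\max(R_1,R_2)+\Delta$. Split each message $W_i$ into $B$ parts $w_{i,b}$ of $nR_i$ bits.

\paragraph{Codebooks:} The following objects are generated independently for each block $b$.
\begin{itemize}
\item Time-sharing symbols $T_k(t)$, drawn from the law of $T_k$ given $Q=Q(t)$.
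\item For each $w_k$, a codeword $A_k(w_k)$ whose $t$th symbol is drawn from the law of $A_k$ given $(T_k(t),Q(t))$.
\item For each $w_0$ and each $n\rho$-bit index $m$, a pad $X_0(m,w_0)$ whose $t$th symbol is drawn from the law of $X_0$ given $Q(t)$.
\item A hash function $\phi_b$, which assigns independent uniform $n\rho$-bit strings to the triples $(m,w_0,v)$.
\end{itemize}
Every symbol is produced from its own public seed once $Q(t)$ is known, so the encoder is causal.

\textbf{\textit{Stage 1}}--Let $m_1$ be a fixed index. In block $b=1,\dots,B$, the transmitter sends
\begin{align}
X=X_0(m_b,w_{0,b})+A_1(w_{1,b})+A_2(w_{2,b}).
\end{align}
When the block ends, it computes the sequence $V_b$ and sets
\begin{align}\label{hash}
m_{b+1}=\phi_b(m_b,w_{0,b},V_b).
\end{align}
The old index $m_b$ is deliberately included in the hash. This is what allows $\rho$ to exceed the capacity of either link.

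\textbf{\textit{Stage 2}}--The last index $m_{B+1}$ is sent, in turn, to each receiver with $R_0+R_k>0$. For such a receiver, \eqref{Cond1} gives $I(X_0;H_kX_0+Z_k|S)>0$. A point-to-point random code with input law $X_0$ therefore delivers the index in at most $cn$ slots, where $c$ does not depend on $B$.

\paragraph{Decoding:} A receiver with $R_0+R_k=0$ has nothing to decode. Otherwise, receiver $k$ works backwards from block $B$. Put
\begin{align}
\gamma_k=I\big(X_0;H_k(X_0+A_j)+Z_k\,|\,T_j,S\big),\qquad \gamma_k'=I(A_k;LHA_k+\Xi_k\,|\,T_k,S).
\end{align}
With $Y'=H_k(X_0+A_j)+Z_k$, the chain rule gives
\begin{align}\label{gamma}
\gamma_k=I(X_0,A_j;Y'|T_j,S)-I(A_j;Y'|X_0,T_j,S)\ \ge\ I(X_0;H_kX_0+Z_k|S)-I_k(\A_j).
\end{align}
Given the state and the time-sharing symbols in slot $t$, let $u_t$, $g_t$ and $d_t$ be the pmfs or densities of $H_kA_j+Z_k$, of $Y'$ and of $LHA_k+\Xi_k$, respectively. Let $e$ be that of $\Xi_k$.

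Suppose that $m_{b+1}$ is known. For a candidate $(m,w_0,w_k,v)$, put $x_0=X_0(m,w_0)$ and $a=A_k(w_k)$. Evaluate $\hat V_k$ and $D_k$ from \eqref{Vhat} and \eqref{Dk}, with $(x_0,a,v)$ in place of $(X_0,A_k,V)$. For a small $\epsilon>0$, the receiver looks for the unique candidate that passes the three tests
\begin{align}
&v\in\mathcal L(\hat V_k)\quad\text{and}\quad\phi_b(m,w_0,v)=m_{b+1},\label{T1}\\
&\prod_{t}\frac{u_t(Y_k-H_ka-H_kx_0)}{g_t(Y_k-H_ka)}\ge2^{n(\gamma_k-\epsilon)},\label{T2}\\
&\prod_{t}\frac{e(D_k-LHa)}{d_t(D_k)}\ge2^{n(\gamma_k'-\epsilon)}.\label{T3}
\end{align}
Each factor is evaluated in slot $t$, and a ratio with zero denominator is read as zero. The candidate supplies $w_{0,b}$ and $w_{k,b}$, and also the index $m_b$ needed for block $b-1$.

\paragraph{Error analysis:} By the union bound, it suffices to treat one block with the correct $m_{b+1}$ supplied. Given the states, the randomness of block $b$ is independent of $m_b$ and of the messages, so we may regard the true indices as fixed.

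The true candidate passes \eqref{T1} with probability tending to one, by (P2). For this candidate, the logarithms of the products in \eqref{T2} and \eqref{T3} are sums of information densities with means $\gamma_k$ and $\gamma_k'$. Each term is a fixed function of $S(t)$ and of i.i.d. variables independent of the states. By the ergodic theorem, both tests are passed with probability tending to one.

A false candidate falls into one of three cases.
\begin{enumerate}
\item \textit{$(m,w_0)$ is false.} Given the states, the pad $x_0$ is independent of $Y_k$, of $a$ and of the time-sharing symbols. For any fixed $y$, the mean of $u_t(y-H_kx_0)$ over $x_0$ is $g_t(y)$. So the product in \eqref{T2} has conditional mean at most one, and by Markov's inequality \eqref{T2} holds with probability at most $2^{-n(\gamma_k-\epsilon)}$. This is so whether $w_k$ is true or false.

Neither \eqref{T2} nor the candidate's $\hat V_k$ depends on the dither or on $\phi_b$. Moreover, $(m,w_0,v)$ differs from the true argument in \eqref{hash}, so the hash matches with probability $2^{-n\rho}$. Averaging over $\phi_b$, then the dither, and then the pad, the expected number of survivors is at most
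\begin{align*}
2^{n(\rho+R_0+R_k)}\cdot2^{n\Delta}\cdot2^{-n\rho}\cdot2^{-n(\gamma_k-\epsilon)}.
\end{align*}
The rate $\rho$ cancels. For small $\epsilon$ the bound vanishes, by \eqref{Cond1} and \eqref{gamma}.

\item \textit{$(m,w_0)$ is true and $v\ne V_b$.} The hash again matches with probability $2^{-n\rho}$. The expected number of survivors of \eqref{T1} is at most $2^{n(R_k+\Delta-\rho)}$, which vanishes.

\item \textit{$(m,w_0,v)$ is true and $w_k$ is false.} Now $D_k$ takes its true value. Given the states and the time-sharing symbols, it is independent of $a$. So the product in \eqref{T3} has conditional mean at most one. The expected number of survivors is at most $2^{n(R_k-\gamma_k'+\epsilon)}$, which vanishes by \eqref{Cond2}. If $R_k=0$, this case does not arise.
\end{enumerate}
Hence, for fixed $B$, the error probability averaged over the public randomness tends to zero. In the Gaussian model, the power averaged over the public randomness is at most $(1-\eta)P$ for a fixed $\eta>0$. By Markov's inequality, the power constraint then holds on a set of realizations of probability at least $\eta$. Some realization therefore gives a valid deterministic code with vanishing error. Its rates are at least $\frac{B}{B+2c}(R_0,R_1,R_2)$. Letting $B\to\infty$ proves Lemma~\ref{LemmaCoding}.

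\subsection{Finite Field Channels}\label{FiniteField}
\subsubsection{Arbitrary statistics (Theorem~\ref{TheoremMain}):}
Given $S$, the vector $Z$ is uniform on a subspace of $\F^{N}$. Choose $L$ so that its kernel is exactly this subspace. Then $HA+Z$ is uniform on the coset labelled by $LHA$, so
\begin{align}\label{I12}
I_{12}(\A)=I(A;LHA\,|\,T,S).
\end{align}
Since $LZ=0$, \eqref{difference} gives $\hat V_1=\hat V_2$. Let $V$ be this common value. The transmitter can compute it in both configurations.
\begin{itemize}
\item Under $\OF$, it knows $Y_1$ and uses \eqref{Vhat}.
\item Under $\SF$, the kernel of $L$ is a product of two subspaces, by \eqref{convention}. It therefore contains $(Z_1,0)$, so that $L_1Z_1=0$. By \eqref{difference}, $V=L_1H_1A_2-L_2H_2A_1$, which requires only the past states.
\end{itemize}
Properties (P1) and (P2) hold with $\Xi_k=0$, $\mathcal L(x)=\{x\}$ and $\Delta=0$.

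Take $X_0$ uniform on $\F^M$, so that $I(X_0;H_kX_0+Z_k|S)=C_k$ for both receivers. Given any $\A_1$ and $\A_2$, couple them to be conditionally independent given $Q$. By \eqref{I12}, the conditions of Lemma~\ref{LemmaCoding} become
\begin{align*}
R_0+R_k<C_k-I_k(\A_j),\qquad R_k<I_{12}(\A_k).
\end{align*}
If a triple satisfies \eqref{Main1}--\eqref{Main2}, then any multiple of it by a factor less than one meets those conditions whose left side is positive. The triple is thus in the capacity region.

\subsubsection{Layered erasures (Theorem~\ref{TheoremLayered}):}
We use the following description of the region here and in Section~\ref{Gaussian}.

\begin{Lem}\label{LemmaSupport}
Let $\mu$ be a $\sigma$-finite measure, and let $0\le p\le p'$ be $\mu$-integrable functions. For $x,y\ge0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\omega x+y\le\int\max\{\omega p,p'\}\,d\mu$ for all $\omega\ge1$;
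\item[(ii)] $x\le\int(1-\beta)p\,d\mu$ and $y\le\int\beta p'\,d\mu$ for some measurable $\beta$ with values in $[0,1]$.
\end{enumerate}
\end{Lem}
To see this, note that the real pairs satisfying (ii) form a convex set that is closed downwards. The set is also closed, by weak-$*$ compactness of the set of all $\beta$. Its support function in direction $(\omega,1)$ is $\int\max\{\omega p,p'\}d\mu$. For $0\le\omega\le1$ this equals $\int p'd\mu$, so for $x\ge 0$ these directions are implied by $\omega=1$. The direction $(1,0)$ follows by letting $\omega\to\infty$. This proves the lemma.

For an auxiliary input of the layered channel, let $\beta(\ell)\log|\F|$ be the entropy of the $\ell$th coordinate of $A$, given $T$ and the preceding coordinates. The chain rule gives
\begin{align}\label{LayerInfo}
I_k(\A)=\sum_\ell\beta(\ell)\,p_k(\ell)\log|\F|,\qquad I_{12}(\A)=\sum_\ell\beta(\ell)\,p_{12}(\ell)\log|\F|,
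\end{align}
and $C_k=\sum_\ell p_k(\ell)\log|\F|$. Every $\beta\in[0,1]^M$ is attained by an input with independent coordinates. By Lemma~\ref{LemmaSupport}, applied with $(x,y)=(R_0+R_k,R_j)$ for $k=1,2$, the inequalities \eqref{Layered} imply \eqref{Main1}--\eqref{Main2}.

\subsubsection{The ternary example (Theorem~\ref{TheoremLinear}):}
Here $C_1=\frac34\log3$, $C_2=\log3$ and $I_{12}=I_2$. Let $A_2$ be uniform on $\{(0,0),(1,0),(0,1)\}$. Each of $[1\ \,0]$, $[0\ \,1]$ and $[1\ \,1]$ maps $A_2$ to a variable with probabilities $\frac13$ and $\frac23$, whose entropy is $\log3-\frac23$. The map $[1\ \,{-1}]$ is injective on the three points. Hence
\begin{align*}
C_1-I_1(\A_2)=\tfrac12,\qquad I_{12}(\A_2)=\log3-\tfrac12.
\end{align*}
Let $\A_1$ time-share between the uniform input and the zero input, so that $I_{12}(\A_1)=I_2(\A_1)=\frac12$. Then $(\frac12,\log3-\frac12)$ satisfies \eqref{Main1}--\eqref{Main2}.

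\section{Extensions to Gaussian Broadcast Channels}\label{Gaussian}
Let $\Sigma_k$ and $\Sigma$ be the covariance matrices of $Z_k$ and $Z$ given $S$. For a positive semidefinite matrix $K=K(Q)$, put
\begin{align}
C_k(K)=\E\log\det\big(I+\Sigma_k^{-1}H_kKH_k^\dagger\big).
\end{align}
Consider the non-negative triples that satisfy \eqref{Main1}--\eqref{Main2}, with $C_k(K)$ in place of $C_k$, for some $K,\A_1,\A_2$ with $\E\,\mathrm{tr}K\le P$ and $\E\|A_k\|^2\le P$. Let $\mathcal O(P)$ be the closure of this set. All the quantities involved are finite, by the moment assumption on $H$.

We say that a region is \textit{within $\delta$ bits} of capacity if it contains the capacity region and if, for each of its triples, the triple with entries $\max(R_i-\delta,0)$ is in the capacity region.

\begin{Theo}\label{TheoremGauss}
Under each of $\SF$ and $\OF$, the region $\mathcal O(P)$ is within $N\log(\pi e)<3.1N$ bits of capacity.
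\end{Theo}

Now let $M=N_1=N_2=1$, with no jammer and with $Q$ constant. Put $\Gamma_k=P|H_k|^2$, $\bar F_k(s)=\Pr(\Gamma_k>s)$ and $\bar F_{12}(s)=\Pr(\Gamma_1+\Gamma_2>s)$. Let $\mu$ be the measure on $[0,\infty)$ with $\mu([0,s])=\log(1+s)$.

\begin{Theo}\label{TheoremScalar}
For every joint law of $(H_1,H_2)$, and under each of $\SF$ and $\OF$, the set of non-negative triples that satisfy
\begin{align}\label{Scalar}
\omega(R_0+R_k)+R_j\le\int\max\{\omega\bar F_k,\bar F_{12}\}\,d\mu\qquad(k=1,2,\ \ \omega\ge1)
\end{align}
is within $14$ bits of capacity.
\end{Theo}

\begin{remark}{\em [Uniformity of the Gap] The gap in Theorem~\ref{TheoremGauss} does not depend on the fading law, the power, the number of transmit antennas, the strength of the jammer or the quality of $Q$. Without a jammer, $\mathcal O(P)$ is the same under $\SF$ and $\OF$. In that case output feedback is worth at most $3.1N$ bits per message more than delayed $\CSIT$. For the i.i.d. Rayleigh channel of \cite{VMA}, the gap obtained there is smaller than ours.}
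\end{remark}

\subsection{Achievability Scheme for Theorem~\ref{TheoremGauss}}
Take $L=\Sigma^{-1/2}$, so that $LZ\sim\mathcal{CN}(0,I)$ whatever the state. The statistics $\hat V_1$ and $\hat V_2$ now agree only up to unit noise. We quantize at that level and pay for the disagreement through $\Delta$.

\paragraph{Inputs:} Fix $K,\A_1,\A_2$ as in the definition of $\mathcal O(P)$. Subtracting $\E[A_k|Q]$ from $A_k$ changes no mutual information and does not increase the power, so assume $\E[A_k|Q]=0$. Choose $\kappa\in(3,3.5)$ with $\kappa^{N-1}<3^N$. We apply Lemma~\ref{LemmaCoding} with the pad $X_0\sim\mathcal{CN}(0,K/\kappa)$ and the scaled inputs $A_k/\sqrt\kappa$. The total power is at most $3P/\kappa<P$.

\paragraph{Quantization:} Under $\OF$, let $\hat V=\hat V_1$. Under $\SF$, let $\hat V=\hat V_1-L_1Z_1$. By \eqref{difference}, the transmitter can compute $\hat V$ in both cases. Under $\SF$ the matrix $\Sigma$ is block diagonal. So in both cases the entries of $\hat V-\hat V_k$ are independent, and each is either zero or $\mathcal{CN}(0,1)$.

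In each slot, shift the lattice $\sqrt6\,(\mathbb Z+i\mathbb Z)^N$ by an independent dither that is uniform on a cell. Let $V$ be the point of the shifted lattice nearest to $\hat V$. As usual for dithered quantizers \cite{Ziv}, $V-\hat V$ is uniform on the centred cell and is independent of the states, codewords and noise. Its variance is $1$ per complex entry. Thus (P1) holds, and each entry of $\Xi_k$ has mean zero and variance at most $2$.

Let $\mathcal L(x)$ consist of the shifted lattice sequences $v$ with $\|v-x\|^2\le nN(2+\epsilon')$, where $\epsilon'>0$. By the law of large numbers, $V\in\mathcal L(\hat V_k)$ with probability tending to one. The mean size of the list is the volume of the ball divided by $6^{nN}$. A ball of squared radius $r\sigma^2$ in $\mathbb C^r$ has volume $(\pi r\sigma^2)^r/r!\le(\pi e\sigma^2)^r$. So (P2) holds with
\begin{align}
\Delta=N\log\frac{\pi e(2+\epsilon')}{6}.
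\end{align}

\paragraph{Gap analysis:} We have $C_k(K/\kappa)\ge C_k(K)-N_k\log\kappa$. Scaling $A_j$ down amounts to adding independent Gaussian noise, so it does not increase $I_k(\A_j)$. The right side of \eqref{Cond1} is therefore at least
\begin{align*}
C_k(K)-I_k(\A_j)-(N-1)\log\kappa-\Delta\ >\ C_k(K)-I_k(\A_j)-N\log(\pi e)
\end{align*}
for small $\epsilon'$, since $\kappa^{N-1}<3^N$.

For \eqref{Cond2}, let $F=LHA_k$, with $A_k$ unscaled, and let $Z'\sim\mathcal{CN}(0,I)$ be independent of everything else. With all terms conditioned on $(T_k,S)$,
\begin{align*}
I_{12}(\A_k)=I(A_k;F+Z')&\le I(A_k;F+\sqrt\kappa\,\Xi_k)+I(A_k;F+Z'\,|\,F+\sqrt\kappa\,\Xi_k)\\
&\le I(A_k;F+\sqrt\kappa\,\Xi_k)+h(Z'-\sqrt\kappa\,\Xi_k)-h(Z')\\
&\le I(A_k;F+\sqrt\kappa\,\Xi_k)+N\log(1+2\kappa).
\end{align*}
The first term on the right is the right side of \eqref{Cond2} for the scaled input, and $1+2\kappa<8<\pi e$.

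Both losses are thus strictly less than $N\log(\pi e)$. After each rate is reduced by this amount and truncated at zero, every condition of Lemma~\ref{LemmaCoding} with a positive left side holds. This proves the achievability part of Theorem~\ref{TheoremGauss}.

\subsection{Achievability Scheme for Theorem~\ref{TheoremScalar}}
Normalize the input so that $\E|A|^2\le1$, and let $\psi_A(s)=I(A;\sqrt sA+\nu\,|\,T)$ with $\nu\sim\mathcal{CN}(0,1)$. Maximal ratio combining gives
\begin{align}\label{psi}
I_k(\A)=\E\,\psi_A(\Gamma_k),\qquad I_{12}(\A)=\E\,\psi_A(\Gamma_1+\Gamma_2).
\end{align}
By \cite{GSV}, the derivative of $\psi_A$ is $\log e$ times the minimum mean square error in estimating $A$ from $(\sqrt sA+\nu,T)$. That error is at most the error $1/(1+s)$ of the linear estimate. Hence
\begin{align}\label{IMMSE}
\psi_A(s)=\int_0^s\beta_A\,d\mu\quad\text{for some function }0\le\beta_A\le1.
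\end{align}
Conversely, let $\beta$ be measurable with values in $[0,1]$, and put $\Psi(s)=\int_0^s\beta\,d\mu$. We construct an input with
\begin{align}\label{approx}
\Psi(s)-7.4\le\psi_A(s)\le\Psi(s)+2.8\qquad\text{for all }s\ge0.
\end{align}
The use of \eqref{IMMSE}, and of binary expansions below, follows \cite{TseYates}.

Let $s_\ell=4^\ell-1$, so that $0\le\Psi(s_{\ell+1})-\Psi(s_\ell)\le2$. There is therefore a set $\mathcal D$ of positive integers with $|\mathcal D\cap[1,\ell]|=\lfloor\Psi(s_\ell)/2\rfloor$ for all $\ell$. Let $T$ be constant and
\begin{align*}
A=\sum_{r\in\mathcal D}2^{-r}\xi_r,
\end{align*}
where the $\xi_r$ are i.i.d. and uniform on $\{\pm1\pm i\}$. Then $\E|A|^2\le\frac23$. Let $A^{(\ell)}$ be the part of the sum with $r\le\ell$. Its entropy $h_\ell$ lies in $(\Psi(s_\ell)-2,\Psi(s_\ell)]$, and $2^\ell(A-A^{(\ell)})$ has variance at most $\frac23$. With $Y^{(\ell)}=2^\ell A+\nu$, this gives
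\begin{align*}
\psi_A(4^\ell)\le h_\ell+I(A;Y^{(\ell)}|A^{(\ell)})\le h_\ell+\log\tfrac53.
\end{align*}
The values of $2^\ell A^{(\ell)}$ lie in a translate of $2(\mathbb Z+i\mathbb Z)$. Let $U$ be independent and uniform on the centred square of side $2$, which has variance $\frac23$. The conditional entropy of $A^{(\ell)}$ given $Y^{(\ell)}$ equals
\begin{align*}
h(2^\ell A^{(\ell)}+U\,|\,Y^{(\ell)})-2\ \le\ h(2^\ell A^{(\ell)}+U-Y^{(\ell)})-2\ \le\ \log\tfrac{7\pi e}{12}<2.4.
\end{align*}
So $\psi_A(4^\ell)\ge h_\ell-2.4$. By \eqref{IMMSE}, $\psi_A(s_\ell)\ge\psi_A(4^\ell)-1$. For $s\in[s_\ell,s_{\ell+1}]$ we conclude that
\begin{align*}
\psi_A(s)\ge h_\ell-3.4\ge\Psi(s)-7.4,\qquad \psi_A(s)\le h_{\ell+1}+\log\tfrac53\le\Psi(s)+2.8,
\end{align*}
which is \eqref{approx}.

Now let a triple satisfy \eqref{Scalar}. For each $k$, Lemma~\ref{LemmaSupport} provides a function $\beta$ such that
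\begin{align*}
R_0+R_k\le\E\log(1+\Gamma_k)-\E\,\Psi(\Gamma_k),\qquad R_j\le\E\,\Psi(\Gamma_1+\Gamma_2).
\end{align*}
Let $\A_j$ be the input constructed from this $\beta$, and let $K=P$. By \eqref{IMMSE}, $I_k(\A_j)\le C_k(P)$. By \eqref{psi} and \eqref{approx}, the triple with entries $\max(R_i-7.4,0)$ then lies in $\mathcal O(P)$. Theorem~\ref{TheoremGauss} with $N=2$ costs less than $6.2$ further bits, so the total is less than $14$.

\section{Conclusions}\label{Conclusions}
We have determined the feedback capacity region of all two-user linear broadcast channels over finite fields with state known at the receivers, and approximated that of their Gaussian counterparts. One retroactive scheme serves every case. The transmitter adds the two users' signals, learns what was overheard, and uses it to select the pad of the next block. The pad lets each user's signal be designed for its own enhanced channel, and this is why the enhancement bound is met. Some questions remain open.
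\begin{enumerate}
\item The exact result uses an additive channel, and noise that is uniform on a subspace. We do not know whether the enhancement bound is tight for the non-linear deterministic channels of \cite{KCE}, or for the binary symmetric BC.
\item For general MIMO fading, $\mathcal O(P)$ is an optimization over input distributions. It would be useful to identify the fading laws for which it can be approximated in closed form, as in Theorem~\ref{TheoremScalar}.
\item The argument is specific to two receivers, and it assumes that each of them knows the state of the other.
\end{enumerate}

\section{Appendix}\label{Appendix}
\subsection{Converse Proof for Theorems~\ref{TheoremMain} and \ref{TheoremGauss}}\label{ConverseMain}
This is the enhancement argument of \cite{ElGamal,OL}, adapted to our state model. A code under $\SF$ is also a code under $\OF$ for the channel in \eqref{convention}, so it suffices to treat $\OF$. Consider a sequence of codes with vanishing error probability, and define
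\begin{align*}
U(t)=(W_0,W_1,Y^{t-1},S^{t-1}).
\end{align*}
The state process is independent of the messages and of $(J,\nu_1,\nu_2)$. Hence $(W,Y^t)$ is independent of the future states given $S^t$. By Fano's inequality, for some $\epsilon_n\to0$,
\begin{align}
n(R_0+R_1-\epsilon_n)&\le I(W_0,W_1;Y_1^n|S^n)=\sum_{t}I(W_0,W_1;Y_1(t)\,|\,Y_1^{t-1},S^t)\nonumber\\
&\le\sum_tI(U(t);Y_1(t)\,|\,S(t)).\label{Conv1}
\end{align}
Giving $W_0$, $W_1$ and $Y_1^n$ to receiver $2$, we also have
\begin{align}
n(R_2-\epsilon_n)&\le I(W_2;Y^n|W_0,W_1,S^n)=\sum_tI(W_2;Y(t)\,|\,U(t),S(t))\nonumber\\
&\le\sum_tI(X(t);Y(t)\,|\,U(t),S(t)).\label{Conv2}
\end{align}
The pair $(U(t),X(t))$ is a function of $W$, $S^{t-1}$, $Q(t)$ and the past values of $(J,\nu_1,\nu_2)$. By the Markov assumption on the states, $(U(t),X(t))\rightarrow Q(t)\rightarrow S(t)$ is a Markov chain.

Let $\tau$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Put $S=S(\tau)$, $T_2=(\tau,U(\tau))$ and $A_2=X(\tau)$. By stationarity, $\A_2=(T_2,A_2)$ is an auxiliary input. Inequality \eqref{Conv2} reads
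\begin{align}\label{Conv3}
R_2-\epsilon_n\le I_{12}(\A_2).
\end{align}
With $Y_1=Y_1(\tau)$, inequality \eqref{Conv1} and the Markov chain $T_2\rightarrow(A_2,S)\rightarrow Y_1$ give
\begin{align}\label{Conv4}
R_0+R_1-\epsilon_n\le I(T_2;Y_1|S)=I(A_2;Y_1|S)-I_1(\A_2).
\end{align}
In the finite field model, $Y_1$ lies in the column space of $[H_1\ \ G_1]$ and $Z_1$ is uniform on that of $G_1$. So $I(A_2;Y_1|S)\le C_1$.

In the Gaussian model, let $K(Q)=\E[X(\tau)X(\tau)^\dagger|Q]$. This is also the conditional second moment given $S$, and $\E\,\mathrm{tr}K=\E\|A_2\|^2\le P$. Since Gaussian vectors maximize entropy, $I(A_2;Y_1|S)\le C_1(K)$.

Exchanging the receivers yields $\A_1$ and the other two inequalities, with the same $K$. All four right sides are non-negative. So the triple with entries $\max(R_i-\epsilon_n,0)$ satisfies \eqref{Main1}--\eqref{Main2}. As $\mathcal O(P)$ is closed, the converse for Theorem~\ref{TheoremGauss} follows.

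For Theorem~\ref{TheoremMain}, it remains to bound the time-sharing alphabet and to check that the region is closed. For each value $q$ of $Q$, let $\mathcal K_q\subset\mathbb R^2$ be the set of pairs
\begin{align*}
\big(I(A;H_1A+Z_1|S,Q=q),\ I(A;HA+Z|S,Q=q)\big)
\end{align*}
obtained as the law of $A$ ranges over all pmfs on $\F^M$. This set is compact and connected. For any auxiliary input, the pair $(I_1(\A),I_{12}(\A))$ lies in
\begin{align*}
\sum_q\Pr(Q=q)\,\mathrm{conv}\,\mathcal K_q=\mathrm{conv}\Big(\sum_q\Pr(Q=q)\,\mathcal K_q\Big).
\end{align*}
The set in parentheses is compact and connected, and each of its points is attained with $T$ constant. By the Fenchel--Eggleston theorem, every point in the convex hull of a connected subset of $\mathbb R^2$ is a convex combination of two of its points. So a binary $T$ independent of $S$ suffices, and the attainable pairs form a compact set. The same holds for $(I_2,I_{12})$. The region is therefore closed, and letting $n\to\infty$ completes the proof.

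\subsection{Converse Proof for Theorem~\ref{TheoremLayered}}
By Theorem~\ref{TheoremMain} and \eqref{LayerInfo}, for each $k$ there is $\beta\in[0,1]^M$ with
\begin{align*}
R_0+R_k\le\sum_\ell(1-\beta(\ell))\,p_k(\ell)\log|\F|,\qquad R_j\le\sum_\ell\beta(\ell)\,p_{12}(\ell)\log|\F|.
\end{align*}
Lemma~\ref{LemmaSupport} then gives \eqref{Layered}.

\subsection{Converse Proof for Theorem~\ref{TheoremLinear}}
Apply Section~\ref{ConverseMain} to a linear code. Conditioning on $T_2$ fixes the coefficients used up to time $\tau$ and imposes linear equations on the uniform message vector. So, given $T_2$, the input $A_2$ is uniform on a coset of a subspace of $\F_3^2$. The four lines of $\F_3^2$ are the kernels of the four values of $H_2$. In units of $\log3$, the pair $(I_1,I_{12})$ takes the following values:
\begin{itemize}
\item $(0,0)$ for the zero subspace;
\item $(\frac12,\frac34)$ for the kernel of $[1\ \,0]$, $[0\ \,1]$ or $[1\ \,1]$;
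\item $(\frac34,\frac34)$ for the kernel of $[1\ \,{-1}]$;
\item $(\frac34,1)$ for the whole plane.
\end{itemize}
Averaging over $T_2$ gives $I_{12}(\A_2)\le\frac32I_1(\A_2)$. By \eqref{Conv3} and \eqref{Conv4}, the rates of linear codes satisfy
\begin{align*}
3R_1+2R_2\le3C_1=\tfrac94\log3.
\end{align*}
At $(\frac12,\log3-\frac12)$ the left side equals $2\log3+\frac12$. This exceeds $\frac94\log3$, because $\log3<2$.

\subsection{Converse Proof for Theorem~\ref{TheoremScalar}}
We have $C_k(K)\le\E\log(1+\Gamma_k)=\int\bar F_k\,d\mu$. By \eqref{psi} and \eqref{IMMSE}, with $\beta=\beta_{A_j}$,
\begin{align*}
I_k(\A_j)=\int\beta\bar F_k\,d\mu,\qquad I_{12}(\A_j)=\int\beta\bar F_{12}\,d\mu.
\end{align*}
By Lemma~\ref{LemmaSupport}, the inequalities that define $\mathcal O(P)$ imply \eqref{Scalar}. The set described by \eqref{Scalar} is closed, so it contains $\mathcal O(P)$ and hence the capacity region.

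\end{document}
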